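# A short proof of Zeng's characterization of the vertex-reinforced jump process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng showed that partial exchangeability singles out the vertex-reinforced jump process among processes whose jump rates depend only on the local time of the target vertex. We derive this from one identity, obtained by making an excursion across a single edge either before or after a wait. The proof is self-contained and needs neither Zeng's cycle condition on the graph nor a second derivative of the time change. As a by-product, on 2-connected graphs we treat rates that depend on the local times at both ends of an edge.

## 1. Introduction

### Definitions

Let $G=(V,E)$ be a connected, locally finite graph with no loops and at least one edge. We consider right-continuous nearest-neighbour jump processes $X$ started at a vertex $o$, with local times $l_i(t)=\int_0^t \mathbf 1_{\{X_u=i\}}\,du$. A process that explodes is sent to a cemetery state; this plays no role below.

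For $i\sim j$, let $r_{ij}(l)\ge0$ be a continuous function of $(l_i,l_j)$. Put $r_i=\sum_{j\sim i}r_{ij}$, and let $e_i$ be the unit vector at $i$. As usual, $X$ has *rates* $r_{ij}$ if, on arriving at $i$ with local times $l$, and given the past, its holding time $t$ and next vertex $j$ have joint density

$$
r_{ij}(l+te_i)\,\exp\Big(-\int_0^t r_i(l+ue_i)\,du\Big). \tag{1}
$$

The *vertex-reinforced jump process* (VRJP) with weights $W_{ij}=W_{ji}>0$ has rates $W_{ij}(1+l_j)$.

A *time scale* is a family of $C^1$ diffeomorphisms $h_i$ of $[0,\infty)$, so that $h_i(0)=0$ and $h_i'>0$. The process $X$ *in this time scale* is

$$
Y_s=X_{D^{-1}(s)},\qquad D(t)=\sum_i h_i(l_i(t)).
$$

A holding time $t$ at $i$ becomes $h_i(l_i+t)-h_i(l_i)$. Making this substitution in (1) shows that

$$
Y\text{ has local times } h_i(l_i)\text{ and rates } r_{ij}(l)/h_i'(l_i), \tag{2}
$$

and that the exponential factor of each stay is unchanged.

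Two finite words in the alphabet $V$ are *equivalent* if they have the same first letter and, for all $i,j$ (including $i=j$), the same number of transitions from $i$ to $j$. Following Diaconis and Freedman [2, 3], $Y$ is *partially exchangeable* if, for every $\delta>0$, equivalent words are equally likely as initial segments of $(Y_0,Y_\delta,Y_{2\delta},\dots)$.

### The theorem

**Theorem 1.** *Let $X$ have rates $f_{ij}(l_j)$, where the $f_{ij}:[0,\infty)\to(0,\infty)$ are continuous. Suppose that $X$ is partially exchangeable in some time scale. Then either all the $f_{ij}$ are constant, so that $X$ is Markov, or there are $W_{ij}=W_{ji}>0$ and $\varphi_i>0$ such that*

$$
f_{ij}(x)=W_{ij}(\varphi_j+x).
$$

*In the second case, $X$ in the time scale $\tilde D=\sum_i l_i/\varphi_i$ is the VRJP with weights $W_{ij}\varphi_i\varphi_j$.*

### Previous work

The VRJP was proposed by Werner and first studied by Davis and Volkov [1]. Sabot and Tarrès [5] showed that on a finite graph it is a mixture of Markov processes, hence partially exchangeable, in the time scale $h_i(x)=x^2+2x$. Rolles [4] characterized edge-reinforced random walk by a form of partial exchangeability.

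Theorem 1 is due to Zeng [6, Theorem 4], under two further hypotheses: the $h_i$ are $C^2$, and every edge of $G$ lies on a cycle. His statement leaves implicit both the positivity of the rates and the exception for constant rates. Section 3 shows that positivity costs no generality and that the exception is unavoidable.

I know of no proof other than Zeng's. After passing to trajectory densities, it takes five lemmas [6, Lemmas 2–6], which respectively:

1. separate the contribution of unvisited vertices;
2. compare two trajectories to relate $f_{ij}$ to $h_j'$;
3. telescope the product part of a general density;
4. compare four more trajectories, two of them built on a cycle, to obtain a differential equation for $h_i$;
5. solve that equation and recover the rates.

### What is new

We replace these five lemmas by the single identity (3) below, from which the linearity of the rates and the symmetry of the weights are read off together. No cycle and no differential equation appears. The theorem therefore holds for $C^1$ time scales and on all connected graphs, including trees. The whole proof is in Section 2 and uses no result from the literature.

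Two ideas are taken from Zeng. One is to recover densities from the sampled process [6, Proposition 2]; we prove what we need of this in full. The other is to move a very short excursion [6, Lemma 3], which corresponds to the case $y=0$ of (3).

Section 4 is an extension that is not needed for Theorem 1. It treats rates $f_{ij}(l_i,l_j)$, a case left open in [6, Remark 4], when $G$ is 2-connected.

## 2. Proof of Theorem 1

### 2.1. From words to densities

Let $Y$ have rates $q_{ij}$. An *itinerary* is a list of stays

$$
\sigma=(v_0,t_0),\dots,(v_n,t_n),
$$

where $o=v_0\sim v_1\sim\dots\sim v_n$ and $t_k\ge0$. Zero durations are allowed.

The *weight* $p(\sigma)$ is the product of the rates of the $n$ jumps and of the exponential factors, as in (1), of the $n+1$ stays. All of these are evaluated at the local times accumulated along $\sigma$. The weight is continuous in $(t_0,\dots,t_n)\in[0,\infty)^{n+1}$. By (1), for fixed total duration $T$, it is the density of the $n$ jump times on the event that the successive positions of $Y$ during $[0,T]$ are exactly $v_0,\dots,v_n$.

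Let $w_\delta(\sigma)$ be the word obtained by writing each $v_k$ in turn $1+\lfloor t_k/\delta\rfloor$ times.

**Lemma.** *If $Y$ is partially exchangeable and $w_\delta(\sigma)$, $w_\delta(\tau)$ are equivalent for every $\delta>0$, then $p(\sigma)=p(\tau)$.*

*Proof.* Write $w_\delta(\sigma)=w_0\cdots w_N$ and $A=\{Y_{m\delta}=w_m,\ 0\le m\le N\}$. Since $\sigma$ and $\tau$ have the same number $n$ of jumps, it suffices to show that $\delta^{-n}\mathbb P(A)\to p(\sigma)$ as $\delta\to0$.

Divide $(0,N\delta]$ into $N=O(1/\delta)$ cells $((m-1)\delta,m\delta]$, and mark the $n$ cells with $w_{m-1}\ne w_m$. Let $B$ be the event that no cell contains more than one jump.

The event $A\cap B$ says that the successive positions of $Y$ during $[0,N\delta]$ are $v_0,\dots,v_n$, with one jump in each marked cell. Its probability is the integral of $p$ over a cube of volume $\delta^n$, on which the durations are within $2\delta$ of the $t_k$. By continuity, $\mathbb P(A\cap B)=\delta^n(p(\sigma)+o(1))$.

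Since $N\delta$ stays bounded, some constant $C$ bounds the total rates out of the $v_k$ and their neighbours up to time $N\delta$. Given the past, a cell that begins with $Y$ at some $v_k$ thus contains a jump with probability at most $C\delta$, and two or more with probability at most $(C\delta)^2$. On $A\setminus B$, every marked cell contains a jump, and some cell, marked or unmarked, contains two or more. Successive conditioning gives

$$
\mathbb P(A\setminus B)\le n(C\delta)^{n+1}+N(C\delta)^{n+2}=O(\delta^{n+1}).\qquad\square
$$

### 2.2. One excursion, before or after a wait

Let $(h_i)$ be the time scale in Theorem 1 and let $Y$ be the time-changed process. Fix $i\sim j$ and $x,y\ge0$, and put $a=h_i(x)$, $b=h_j(y)$. Let $\pi$ be a list of stays of duration zero leading from $o$ to $i$, empty if $i=o$. Compare

$$
\sigma=\pi,\,(i,a),\,(j,b),\,(i,0)
\qquad\text{and}\qquad
\tau=\pi,\,(i,0),\,(j,b),\,(i,a).
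$$

Their words differ only in that $\lfloor a/\delta\rfloor$ transitions $i\to i$ have been moved. By the Lemma, $p(\sigma)=p(\tau)$.

The prefix $\pi$ contributes the same positive factor to both weights and leaves all local times at zero. Put

$$
F_i=\sum_{k\sim i}f_{ik}(0),\qquad \Delta_{ij}(y)=f_{ij}(y)-f_{ij}(0).
$$

Compute the jump factors by (2), and the exponential factors in the time of $X$, whose rates are constant during each stay. In chronological order, the remaining factors are

$$
\begin{aligned}
\sigma:&\quad e^{-xF_i}\cdot\frac{f_{ij}(0)}{h_i'(x)}\cdot e^{-y(F_j+\Delta_{ji}(x))}\cdot\frac{f_{ji}(x)}{h_j'(y)},\\[4pt]
\tau:&\quad \frac{f_{ij}(0)}{h_i'(0)}\cdot e^{-yF_j}\cdot\frac{f_{ji}(0)}{h_j'(y)}\cdot e^{-x(F_i+\Delta_{ij}(y))}.
\end{aligned}
$$

Cancelling common factors, we obtain, for all $x,y\ge0$,

$$
\boxed{\ \frac{f_{ji}(x)}{h_i'(x)}\,e^{-y\Delta_{ji}(x)}=\frac{f_{ji}(0)}{h_i'(0)}\,e^{-x\Delta_{ij}(y)}.\ } \tag{3}
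$$

Taking $y=0$ shows that the two fractions are equal:

$$
\frac{f_{ji}(x)}{f_{ji}(0)}=\frac{h_i'(x)}{h_i'(0)}. \tag{4}
$$

Hence the exponents in (3) are equal too:

$$
\frac{\Delta_{ji}(x)}{x}=\frac{\Delta_{ij}(y)}{y}\qquad(x,y>0).
$$

Both sides must be constant. So $f_{ij}$ and $f_{ji}$ are affine with a common slope $W_{ij}=W_{ji}$, which is nonnegative because the rates are positive.

By (4), the number $\kappa_i=W_{ij}/f_{ji}(0)$ does not depend on the neighbour $j$. On every edge we then have

$$
\kappa_i f_{ji}(0)=W_{ij}=\kappa_j f_{ij}(0).
$$

As $G$ is connected, the $\kappa_i$ are either all zero or all positive. In the first case all rates are constant. In the second, $f_{ij}(x)=W_{ij}(\varphi_j+x)$ with $\varphi_j=1/\kappa_j$. By (2), in the time scale $\tilde D=\sum_i l_i/\varphi_i$ the local times are $L_j=l_j/\varphi_j$ and the rates are

$$
\varphi_i\,W_{ij}(\varphi_j+l_j)=W_{ij}\varphi_i\varphi_j\,(1+L_j).
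$$

This is the VRJP, and Theorem 1 is proved. $\blacksquare$

## 3. Two remarks on the statement

**Constant rates must be excepted.** The Markov process with all rates $1$ on the triangle $\{0,1,2\}$, started at $0$, satisfies every hypothesis of [6, Theorem 4]. Its sequence of positions is a simple random walk, and no time change alters this sequence.

A VRJP with the same first step has $W_{01}=W_{02}$. After the steps $0,1,0$ it then moves to $1$ with conditional probability $(1+l_1)/(2+l_1)>1/2$. So this Markov process is not a time change of a VRJP.

In [6], constant rates are the case $A_j=0$ of Lemma 6, whose proof divides by $A_j$. Also, the formula $W_{ij}x+\varphi_j$ printed there should read $W_{ij}(x+\varphi_j)$.

**Positivity costs no generality.** A time change of a VRJP crosses each oriented edge with positive probability, so Zeng's conclusion can hold only if $X$ does too. Assume this in Theorem 1, with $f_{ij}\ge0$ in place of $f_{ij}>0$. We show that positivity follows.

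The Lemma does not use positivity. Suppose that a prefix $\pi$ contributes a positive factor and arrives at $i$ with $l_i=0$ and $f_{ij}(l_j)>0$. Comparing $\sigma$ and $\tau$ with this prefix and $b=0$ shows that $f_{ji}/h_i'$ is constant. Since $f_{ji}\not\equiv0$, it follows that $f_{ji}>0$ everywhere.

The first entry into a vertex uses an oriented edge with $f_{ij}(0)>0$. So every vertex is reached by a zero-duration prefix with a positive factor. Hence $f_{ij}(0)>0$ implies $f_{ji}>0$, and then $f_{ij}>0$. The edges on which both rates are positive therefore connect $G$.

Now take any $i\sim j$. Travel along those edges to $j$ in zero time, wait until $f_{ij}(l_j)>0$, and continue along them to $i$ in zero time. This prefix gives $f_{ji}>0$.

## 4. A by-product: rates depending on both endpoints

Call $G$ *2-connected* if it has at least three vertices and stays connected when any one vertex is removed.

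**Theorem 2.** *Let $G$ be 2-connected and let $X$ have positive continuous rates $f_{ij}(l_i,l_j)$. If $X$ is partially exchangeable in some time scale, then in some time scale it is a Markov process or a VRJP.*

*Proof.* By (2), the partially exchangeable process $Y$ has positive continuous rates $q_{ij}(s_i,s_j)$, where $s$ denotes its local times. Put $c_{ij}=q_{ij}(0,0)$ and $\rho_{ij}=q_{ij}/c_{ij}$.

*Step 1: the rates factorize.* Let $\gamma$ be a closed walk and let $s\ge0$ be a finitely supported vector. Go to the base point of $\gamma$ in zero time. Then, in either order, traverse $\gamma$ in zero time and make a fixed round trip that accumulates local times $s$. The two itineraries have equivalent words, and the round trip contributes the same factor to both. The Lemma gives

$$
\prod_{(u,v)\in\gamma}\rho_{uv}(s_u,s_v)=1. \tag{5}
$$

Any two distinct edges $ki$ and $ij$ lie on a simple cycle, because $G-i$ is connected. Apply (5) with $s=ae_i$ to this cycle, or to the walk $i,j,i$ if $k=j$. This gives

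$$
\rho_{ki}(0,a)=1/\rho_{ij}(a,0)
$$

for all neighbours $k,j$ of $i$. Call the common value $H_i(a)$. It is positive and continuous, and $H_i(0)=1$.

Now apply (5) with $s=ae_i+be_j$ to a simple cycle through the edge $ij$. We get $H_i(a)\rho_{ij}(a,b)/H_j(b)=1$, that is,

$$
q_{ij}(a,b)=c_{ij}\,H_j(b)/H_i(a).
$$

*Step 2: reduction to Theorem 1.* Put $g_i(a)=\int_0^a du/H_i(u)$. To see that $(g_i)$ is a time scale, we must check that $g_i$ is unbounded. For the itineraries $\sigma,\tau$ of Section 2.2, the last two jumps contribute $c_{ij}c_{ji}/H_j(b)$ in both cases. Their exponential factors are therefore equal, which reads

$$
c_{ji}\,(H_i(a)-1)\,g_j(b)=c_{ij}\,(H_j(b)-1)\,g_i(a).
$$

Fix $b>0$. If $g_i$ were bounded, then $H_i$ would be bounded, and the integral defining $g_i$ would diverge, a contradiction.

By (2), $Y$ in the time scale $(g_i)$ has rates $c_{ij}H_j(g_j^{-1}(L_j))$, where $L$ denotes the new local times. This process is partially exchangeable in the time scale $(g_i^{-1})$, so Theorem 1 applies to it. Since a composition of time scales is a time scale, the result follows. $\blacksquare$
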